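\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Observable attractors in coherent systems\\ of differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of differential equations is \emph{coherent} when all its directed feedback loops are positive. Angeli, Hirsch and Sontag proved that in such a system a transitive set attracting a whole neighborhood is an equilibrium. We reach this conclusion from much weaker forms of attraction, and show that every ergodic physical measure of a coherent system is a point mass. If the couplings along loops never vanish, a basin of positive measure suffices, and Hirsch's theorem on convergence almost everywhere extends. That proviso is needed: a smooth coherent system can have a copy of the Lorenz attractor as the limit set of an open set of points.
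\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the long-run behavior of most solutions of
\begin{equation}\label{eq:basic}
\frac{dx}{dt}=F(x),\qquad x\in X\subset\R^n,\quad t\ge 0 .
\end{equation}
The setting is that of Angeli, Hirsch \& Sontag \cite{AHS}. The domain $X$ is convex with nonempty interior, $F$ is the restriction of a $C^1$ vector field on an open set, and the solutions form a local semiflow $\Phi$ in $X$, each $\Phi_t$ having a relatively open domain. We call these data a \emph{system}, and write $x(t)=\Phi_tx$ and $J=F'$.

The \emph{interaction graph} has an edge $j\to i$ when $i\ne j$ and $J_{ij}\not\equiv0$. The system is \emph{cooperative} if $J_{ij}\ge0$ on $X$ for every edge. It is \emph{coherent} if, along every directed loop, each $J_{ij}$ is everywhere $\ge 0$ or everywhere $\le 0$, and the second case occurs an even number of times. Edges that lie on no loop are unrestricted.

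We call a coherent system \emph{strictly coherent} if, for each strongly connected component $B$ of the graph, the principal submatrix $J_{BB}(x)$ is irreducible at every $x\in X$. (A $1\times1$ matrix counts as irreducible.) This holds, for example, when the derivatives along loops have no zeros.

A compact set $K$ is \emph{transitive} if $K=\omega(z)$ for some $z\in K$. A finite union of such sets is \emph{finitely transitive}. The main theorem of \cite{AHS} concerns a coherent system whose domain is open in $\R^n$ or in a coordinate halfspace. It says that a connected, finitely transitive set which attracts \emph{every} point of a neighborhood is an equilibrium.

A set can be seen in experiments without attracting a neighborhood, since a basin of positive measure is enough. We therefore ask whether a coherent system can have recurrent, nonstationary behavior that is observable in this sense.

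\subsection{Statement of results}

A \emph{box} is a product of $n$ nondegenerate closed intervals, bounded or not. Open sets, and relatively open subsets of coordinate halfspaces and orthants, are all open in a box. The other terms used below are defined in Section~\ref{sec:defs}. The weakly attracting sets include those that attract a neighborhood and those that are Lyapunov stable.

\begin{theorem}\label{th:A}
Let $A$ be a connected, finitely transitive set for a coherent system. Each of the following conditions forces $A$ to be a single equilibrium:
\begin{description}
\item[(i)] $X$ is open in a box, and $A$ is weakly attracting;
\item[(ii)] $X$ is open in a box, and $A$ is transitive and attracts almost every point of some neighborhood of $A$;
\item[(iii)] $F$ is cooperative, and $A$ is a transitive Milnor attractor;
\item[(iv)] $F$ is strictly coherent, and the basin of $A$ has positive measure.
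\end{description}
\end{theorem}

Part (i) contains the theorem quoted above. Theorem 1 of \cite{AHS} also has variants for cooperative and quasicooperative systems under accessibility hypotheses. Part (i) contains these when $X$ is open in a box; we do not treat them on other domains.

The next result assumes nothing beyond coherence.

\begin{theorem}\label{th:B}
In a coherent system, almost every precompact point $x$ has the following property. If a limit measure of $x$ is ergodic, or has a minimal set as its support, then it is the point mass at an equilibrium having no eigenvalue with positive real part.

In particular, every ergodic physical measure is such a point mass, and the union of the basins of all minimal sets other than equilibria has measure zero.
\end{theorem}

Thus the points attracted to cycles or to quasiperiodic tori form a null set, even when there are uncountably many cycles and tori.

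A coherent system is a cascade of blocks, and for each $k$ the first $k$ blocks form a closed subsystem, called a \emph{factor} (Section~\ref{sec:casc}).

\begin{theorem}\label{th:C}
Assume $F$ is strictly coherent and every factor has at most countably many equilibria. Then the trajectory of almost every precompact point converges to an equilibrium. When $X$ is compact it is enough that $F$ itself have at most countably many equilibria.
\end{theorem}

One might now expect every transitive Milnor attractor of a coherent system to be an equilibrium. This is false.

\begin{theorem}\label{th:D}
Let $K_0$ be a transitive set for a $C^\infty$ vector field $g_0$ on $\R^m$, and suppose it is neither an equilibrium nor a cycle. There is a $C^\infty$ coherent system on an open convex subset of $\R^{m+2}$ in which an isometric copy of $K_0$ is transitive, and is the omega limit set of every point of a nonempty open set. If $g_0$ has finitely many zeros, every factor of the system has finitely many equilibria.
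\end{theorem}

For instance, $K_0$ can be the Lorenz attractor \cite{Tucker}. Theorem~\ref{th:D} shows that ``coherent'' cannot replace ``cooperative'' in Theorem~\ref{th:A}(iii), nor ``strictly coherent'' in Theorems~\ref{th:A}(iv) and~\ref{th:C}. It also shows that ``transitive'' cannot replace ``minimal'' in the last sentence of Theorem~\ref{th:B}.

It is conjectured in \cite{AHS} that orbit closures of coherent systems have measure zero when $n>1$. This has a short proof, given in Corollary~\ref{cor:conj}.

\subsection{Motivations}

Thomas \cite{Thomas} proposed that sustained oscillation requires a negative loop. The theorem of \cite{AHS} confirms this for oscillations that attract a neighborhood. Theorem~\ref{th:B} confirms it for periodic, quasiperiodic or ergodic behavior occurring with positive probability. Theorem~\ref{th:D} shows that the principle fails if oscillation is taken to mean any nontrivial transitive Milnor attractor.

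The earlier measure-theoretic results closest to ours require strong monotonicity. Hirsch \cite{Hirsch85} proved that almost every precompact orbit of an irreducible cooperative system approaches the set of equilibria. Enciso, Hirsch \& Smith \cite{EHS} gave versions in terms of prevalence, and Wang \& Yao \cite{WY} deduced that smooth strongly monotone systems have positive Lyapunov exponents only on a negligible set. Related conclusions for random perturbations of irreducible systems are in Bena\"{\i}m \& Hirsch \cite{BH} and Jiang, Sheng \& Wang \cite{JSW}.

The classical route to such theorems is the limit set dichotomy, which can fail without irreducibility (Sontag \& Wang \cite{SW}). Moreover a coherent system, even a strictly coherent one, need not be monotone. Convergence theorems for interconnected monotone systems are available under hypotheses on steady-state characteristics (Angeli \& Sontag \cite{AS}); we make no such hypotheses. Hirsch's later work on chaos in monotone systems \cite{Hirsch19} does not use strong monotonicity, but like \cite{AHS} it concerns sets that attract a full neighborhood.

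\subsection{Structure of proofs}

The velocity along an orbit solves the variational equation. Along a nonstationary recurrent orbit it has components of both signs in the first block that moves. Lemma~\ref{lem:mix} shows that its positive and negative parts each spread to all the moving coordinates of that block. This takes the place of irreducibility, and we use it in two ways.

First, the two parts cancel in the velocity but add in its absolute value. Some diagonal entry of $D\Phi_t$ therefore gains a fixed factor at each return. On the other hand these entries are derivatives of bounded monotone functions, so they can grow exponentially only on a null set. This leads to Theorems~\ref{th:A}(iv), \ref{th:B} and~\ref{th:C}.

Second, a solution lying above a short arc of the recurrent orbit comes to lie above longer arcs, and is eventually held away from the orbit closure. This leads to the rest of Theorem~\ref{th:A}. The argument is in the spirit of the sliding method of Berestycki \& Nirenberg \cite{BN}.

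\subsection{Attracting sets and limit measures}\label{sec:defs}

Neighborhoods and closures are relative to $X$. Unless another measure is named, ``null'' and ``almost every'' refer to Lebesgue measure, and ``of positive measure'' means not null.

A point is \emph{precompact} if its forward orbit has compact closure. A compact set $A$ \emph{attracts} $x$ if $x$ is precompact and $\omega(x)\subset A$; these points make up the \emph{basin} of $A$. On a compact invariant set $\Phi$ extends to a flow. Such a set $A$ is called
\begin{itemize}
\item \emph{minimal} if $\omega(x)=A$ for all $x\in A$;
\item \emph{weakly attracting} if for each neighborhood $V$ of $A$ there is a neighborhood $W$ of $A$ such that every solution starting in $W$ exists for all $t\ge0$ and visits $V$ at arbitrarily large times;
\item a \emph{Milnor attractor} \cite{Milnor} if its basin has positive measure, and no proper closed subset of $A$ has the same basin up to a null set.
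\end{itemize}

A \emph{limit measure} of a precompact point $x$ is a weak limit of the averages $t^{-1}\int_0^t\delta_{x(s)}\,ds$ along a sequence $t\to\infty$. Limit measures exist, are invariant, and are supported in $\omega(x)$. A measure is \emph{physical} if it is the unique limit measure of each point in a set of positive measure.

\subsection{The vector order}

We write $a\preceq b$ if $a_i\le b_i$ for all $i$, and $a\ll b$ if $a_i<b_i$ for all $i$. A vector is \emph{strictly signed} if it is $\gg0$ or $\ll0$. The operations $a\vee b$, $a\wedge b$, $a^\pm=(\pm a)\vee 0$ and $|a|=a^++a^-$ act coordinatewise. The Euclidean norm is $\|a\|$, the vector of ones is $\one$, and $a_S$ is the part of $a$ indexed by $S$.

\begin{lemma}\label{lem:lip}
A subset of $\R^n$ containing no pair $a\ll b$ has Hausdorff dimension at most $n-1$.
\end{lemma}

\begin{proof}
If two of its points differ by $h+\theta\one$ with $h\perp\one$, then $|\theta|\le\|h\|$. So the set is a Lipschitz graph over a subset of $\one^\perp$.
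\end{proof}

A matrix is \emph{Metzler} if its off-diagonal entries are nonnegative. The following facts are standard.

\begin{lemma}\label{lem:metz}
Let $C(t)$ be continuous and Metzler, and let $Z'=CZ$ with $Z(0)$ the identity. For $t>0$:
\begin{description}
\item[(a)] $Z(t)$ is nonnegative and $Z_{ii}(t)\ge\exp\int_0^tC_{ii}$. If $d'\succeq Cd$, then $d(t)\succeq Z(t)d(0)$.
\item[(b)] For $i\ne j$, $Z_{ij}(t)>0$ if and only if there are indices $j=i_0,\dots,i_m=i$ and times $0<t_1<\dots<t_m<t$ with $i_l\ne i_{l-1}$ and $C_{i_li_{l-1}}(t_l)>0$ for each $l$.
\end{description}
\end{lemma}

\begin{proof}
Add a multiple of the identity to $C$ so that its diagonal is positive on $[0,t]$. All terms of the Peano--Baker series are then nonnegative, and the assertions about $Z$ can be read off. The assertion about $d$ is variation of constants.
\end{proof}

\section{Cascades}\label{sec:casc}

From now on $F$ is coherent. We use the normal form of \cite[Theorems 9 and 10]{AHS}. In each strongly connected component fix a vertex. All paths from it to a vertex $i$ of the component have the same sign, and we multiply $x_i$ by that sign. We then list the components $B_1,\dots,B_r$ so that no edge runs backward. The result is
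\begin{equation}\label{eq:block}
J_{B_kB_l}\equiv0\quad(k<l),\qquad J_{B_kB_k}(x)\ \text{is Metzler}\quad(x\in X).
\end{equation}
These changes preserve boxes, null sets and strict coherence. We call the $B_k$ \emph{blocks}. Except where strict coherence is assumed, only (\ref{eq:block}) is used, so a cooperative system may also be treated as a single block.

Let $\pi_k$ be the projection on the first $k$ blocks, with $\pi_0$ constant. By convexity $\pi_kF(x)$ depends only on $\pi_kx$. Thus $\pi_kF=F^k\circ\pi_k$ for a vector field $F^k$ on $\pi_kX$, the $k$th \emph{factor}. The matrix $J_{B_kB_k}(x)$ also depends only on $\pi_kx$. This is clear in the interior of $X$, and follows elsewhere by moving toward an interior point.

We shall often use the identity
\begin{equation}\label{eq:diff}
F(y)-F(x)=\bar J\,(y-x),\qquad \bar J=\int_0^1J(x+\theta(y-x))\,d\theta .
\end{equation}
The matrix $\bar J$ has the form (\ref{eq:block}). With Lemma~\ref{lem:metz} this gives, for each block $B$, a version of the M\"uller--Kamke theorem:
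\begin{itemize}
\item[(M)] \emph{If $x$ and $y$ agree in the blocks before $B$, and $x_B\preceq y_B$, the same is true of $x(t)$ and $y(t)$ while both exist. Likewise with $\ll$ in place of $\preceq$.}
\end{itemize}

The next lemma is a blockwise form of Hirsch's nonordering of limit sets \cite{Hirsch82}.

\begin{lemma}\label{lem:nonord}
Let $S$ be a nonempty subset of a block $B$. Suppose $x(t)$ exists for all $t\ge0$, and its coordinates before $B$ and in $B\setminus S$ are constant. Then no $a,b\in\omega(x)$ satisfy $a_S\ll b_S$.
\end{lemma}

\begin{proof}
Suppose they do, and replace $x$ by a point of its orbit close to $a$. Then $x(t)_B\succeq x_B$ for all $t$ in some open interval of positive numbers. By (M) the set of such $t$ is closed under addition, so it contains a half-line. Hence $x(t+s)_B\succeq x(s)_B$ for all $s\ge0$ and all large $t$. It follows that $a_B\succeq x(s)_B$ for all $s$, whence $a_B\succeq b_B$, a contradiction.
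\end{proof}

\begin{corollary}\label{cor:conj}
If $n\ge2$, every orbit closure of a coherent system has Hausdorff dimension at most $n-1$, and so has measure zero.
\end{corollary}

\begin{proof}
The closure is the union of a $C^1$ curve and, if the solution exists for all time, its omega limit set. Apply Lemma~\ref{lem:nonord} with $S=B=B_1$, and then Lemma~\ref{lem:lip}.
\end{proof}

\section{Graphs of transitive sets}\label{sec:graphs}

In this section $K=\omega(z)$, $z\in K$, is a transitive set with more than one point. Its \emph{leading block} $B$ is the first block containing a coordinate that is not constant on $K$. Let $S$ be the set of all such coordinates in $B$, and put $f=F_S$.

For $x\in K$ let $N(t,x)$ be the fundamental matrix of $J_{SS}(x(t))$. The components of $F$ before $B$ and in $B\setminus S$ vanish on $K$. Since $\frac{d}{dt}F(x(t))=JF$, we obtain
\begin{equation}\label{eq:vel}
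f(x(t))=N(t,x)f(x),\qquad x\in K .
\end{equation}

The \emph{graph of $K$} has vertex set $S$, and an edge $j\to i$ when $i\ne j$ and $J_{ij}>0$ somewhere on $K$. Fix a strongly connected component $I$ of this graph that receives no edge from outside. Then $N_{I,S\setminus I}=0$.

\begin{lemma}\label{lem:mix}
There exist $T>0$ and an open neighborhood $U$ of $z$ in $K$ such that for all $x\in U$:
\begin{description}
\item[(a)] $N(T,x)f(x)^+\gg0$, $\ N(T,x)f(x)^-\gg0$, and all entries of $N_{II}(T,x)$ are positive.
\item[(b)] Suppose $y(T)$ exists, $y$ agrees with $x$ before $B$, $y_B\succeq x_B$, and $y_j>x_j$ for every $j\in S$ with $F_j(x)<0$. Then $y(T)_S\gg x(T)_S$.
\end{description}
\end{lemma}

\begin{proof}
For each edge $j\to i$ we have $J_{ij}(z(t))>0$ at arbitrarily large times. By Lemma~\ref{lem:metz} there is $T$ such that $N_{ij}(T,z)>0$ whenever a path, possibly of length zero, leads from $j$ to $i$. In particular $N_{II}(T,z)$ has positive entries.

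Let $R\subset S$ be the set of vertices that cannot be reached from the support of $f(z)^+$. No edge enters $R$ from $S\setminus R$, so $f_R'=J_{RR}f_R$ along the orbit of $z$. Since $f_R(z)\preceq0$, the coordinates in $R$ are nonincreasing along this orbit. As $z\in\omega(z)$ they are constant on the orbit, and hence on $K$. Therefore $R$ is empty and $N(T,z)f(z)^+\gg0$. The same reasoning applies to $f(z)^-$, and (a) follows by continuity.

For (b) put $d(t)=y(t)-x(t)$. By (M) and (\ref{eq:diff}), $d_B\succeq0$ and $d_S'\succeq\bar J_{SS}d_S$. An off-diagonal entry of $\bar J_{SS}$ is positive whenever that of $J_{SS}(x(t))$ is. By Lemma~\ref{lem:metz}, the fundamental matrix of $\bar J_{SS}$ at time $T$ is positive wherever $N(T,x)$ is. Also $d_S(0)$ is positive wherever $f(x)^-$ is. So (a) gives $d_S(T)\gg0$.
\end{proof}

\section{Monotone dynamics}

\subsection{Growth rates}

Put $M(t,x)=D\Phi_t(x)$. Its diagonal block $M_{BB}$ is the fundamental matrix of $J_{BB}(x(t))$, and so is nonnegative. Hence the functions $a_i(t,x)=\log M_{ii}(t,x)$ are continuous and satisfy
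\begin{equation}\label{eq:super}
a_i(t+s,x)\ge a_i(t,x)+a_i(s,x(t)).
\end{equation}
On a compact positively invariant set we also have $|a_i(t,x)|\le Lt$ for some $L$. For precompact $x$ define
\[
\lambda_i(x)=\limsup_{t\to\infty}\frac{a_i(t,x)}{t}.
\]
By (\ref{eq:super}) the upper limit may be taken along the integers, and $\lambda_i(x)\ge\lambda_i(x(s))$ for $s\ge0$. If $\mu$ is an invariant probability measure with compact support, Kingman's subadditive ergodic theorem \cite{Kingman} says that $a_i(m,\cdot)/m\to\lambda_i$ both $\mu$-almost everywhere and in $L^1(\mu)$.

Call $x$ \emph{typical} if it is precompact and $\lambda_i(x)\le0$ for all $i$.

\begin{proposition}\label{prop:typ}
Almost every precompact point is typical. If $\mu$ is a limit measure of a typical point, then $\int\lambda_i\,d\mu\le0$ for all $i$.
\end{proposition}

\begin{proof}
For a positive integer $R$, let $P_R$ be the Borel set of interior points $x$ of $X$ such that $x(m)$ exists and $\|x(m)\|\le R$ for all integers $m\ge0$. Fix $m$, and a line $\ell$ parallel to the $i$th axis. By (M), the function $x\mapsto x(m)_i$ is nondecreasing on the part of $\ell$ where it is defined. Its derivative is $M_{ii}(m,x)$, and on $P_R$ its values lie in $[-R,R]$. Therefore
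\[
\int_{P_R\cap\ell}M_{ii}(m,x)\,dx_i\le2R .
\]
Since $P_R$ is bounded, Fubini's theorem shows that $\sum_{m\ge1} m^{-2}M_{ii}(m,x)$ is integrable on $P_R$. Thus $M_{ii}(m,x)=O(m^2)$ for almost every $x\in P_R$. The boundary of a convex set is null, so the first assertion follows.

Now let $x$ be typical and $\tau>0$. Given $s\in[0,\tau)$ and a large $t$, cut $[0,t]$ at the points $s,s+\tau,s+2\tau,\dots$ and apply (\ref{eq:super}). Averaging over $s$ gives
\[
a_i(t,x)\ge\frac1\tau\int_0^{t-\tau}a_i(\tau,x(s))\,ds-2L\tau .
\]
Divide by $t$ and pass to the limit along the sequence defining $\mu$. We get $\int a_i(\tau,\cdot)\,d\mu\le\tau\lambda_i(x)\le0$. Now divide by $\tau$ and let $\tau\to\infty$ through the integers.
\end{proof}

Testing growth rates against invariant measures in this way is familiar from persistence theory; see Hofbauer \& Schreiber \cite{HS}.

\begin{proposition}\label{prop:pos}
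Let $\mu$ be an invariant probability measure whose support $K$ is compact and has more than one point. Assume $\mu$ is ergodic or $K$ is minimal. Then $K$ is transitive, and for some $i$ in its leading block, $\lambda_i>0$ holds $\mu$-almost everywhere.
\end{proposition}

\begin{proof}
In both cases $\omega(x)=K$ for $\mu$-almost every $x$, so Section~\ref{sec:graphs} applies. For $x\in K$, Equation (\ref{eq:vel}) gives
\[
N(T,x)|f(x)|-|f(x(T))|=2\bigl(N(T,x)f(x)^+\wedge N(T,x)f(x)^-\bigr).
\]
This vector is $\succeq0$ on $K$ and $\gg0$ at $z$. Take the rows indexed by $I$. After shrinking $U$ we find $\rho>1$ with
\begin{equation}\label{eq:gain}
N_{II}(T,x)|f_I(x)|\succeq
\begin{cases}
\rho\,|f_I(x(T))|&\text{if }x\in U,\\
|f_I(x(T))|&\text{if }x\in K.
\end{cases}
\end{equation}
Note that $f_I(z(T))\ne0$, for otherwise (\ref{eq:vel}) would make the coordinates in $I$ constant on $K$. Shrinking $U$ again, we may assume that $\|f_I(x(T))\|$ and all entries of $N_{II}(T,x)$ are bounded away from $0$ for $x\in U$.

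Suppose $x\in U$ and $x(mT)\in U$ with $m\ge1$. Let $\nu_m$ count the integers $l\in[0,m]$ with $x(lT)\in U$. Iterating (\ref{eq:gain}) shows that $\|N_{II}((m+1)T,x)\|\ge c\rho^{\nu_m}$, where $c>0$ is independent of $x$ and $m$. This matrix is a product of nonnegative matrices, of which the first and last have entries between two fixed positive bounds. So the ratios of its entries are uniformly bounded. Fix $i\in I$. Since $M_{ii}\ge N_{ii}$ by Lemma~\ref{lem:metz}(a), there is a constant $c'>0$ with
\[
M_{ii}((m+1)T,x)\ge c'\rho^{\nu_m}.
\]

By Birkhoff's theorem for $\Phi_T$, $\mu$-almost every point of $U$ returns to $U$ with positive frequency. At such points $\lambda_i>0$. Finally, $\mu$-almost every $x\in K$ has $x(s)\in U$ for some rational $s\ge0$, and avoids the exceptional $\mu$-null subset of $U$ at all rational times. Then $\lambda_i(x)\ge\lambda_i(x(s))>0$.
\end{proof}

\subsection{Irreducible blocks}

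In this subsection we assume:
\begin{itemize}
\item \emph{$F$ is strictly coherent, $B=B_k$, $x$ is precompact, and $\pi_{k-1}x(t)$ converges.}
\end{itemize}
Call $e\in X$ \emph{$k$-quiet} if $\pi_kF(e)=0$ and no eigenvalue of $J_{BB}(e)$ has positive real part. This property depends only on $\pi_ke$.

\begin{lemma}\label{lem:quiet}
If $x$ is typical, $\omega(x)$ contains a $k$-quiet point.
\end{lemma}

\begin{proof}
Suppose not. Let $\nu$ be an ergodic measure with support $K\subset\omega(x)$. We show that $\lambda_j>0$ holds $\nu$-almost everywhere, for every $j\in B$.

If $\pi_kK$ is a point, then $\pi_kF=0$ on $K$. Also $J_{BB}$ is constant on $K$, and has an eigenvalue with positive real part. The claim follows from the Perron--Frobenius theorem.

Otherwise $B$ is the leading block of $K$, and Proposition~\ref{prop:pos} gives the claim for one index $i\in B$. By irreducibility and Lemma~\ref{lem:metz}, the entries of $M_{BB}(1,\cdot)$ are at least some $\kappa>0$ on $K$. Hence $M_{jj}(t+2,y)\ge\kappa^2M_{ii}(t,y(1))$ for $y\in K$. So $\lambda_j(y)\ge\lambda_i(y(1))$, and the claim holds for every $j\in B$.

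By ergodic decomposition, $\int\lambda_j\,d\mu>0$ for every invariant probability measure $\mu$ on $\omega(x)$. This contradicts Proposition~\ref{prop:typ}.
\end{proof}

Hirsch \cite{Hirsch99} showed that a chain transitive set of a smooth strongly monotone semiflow is unordered or is an arc of equilibria. The next lemma is a local relative of that theorem, proved directly so that it applies on any convex domain.

\begin{lemma}\label{lem:exit}
Suppose $e\in\omega(x)$ is $k$-quiet and $x(t)_B$ does not converge. Then for every sufficiently small $\rho>0$ there is $q\in\omega(x)$ such that
\[
\|q_B-e_B\|=\rho,\qquad q_B-e_B\ \text{is strictly signed},\qquad \pi_kF(q)=0 .
\]
\end{lemma}

\begin{proof}
\emph{Step (i).} Put $C_0=J_{BB}(e)$. We claim there is $\varepsilon>0$ with the following property. Let $C(t)$ be continuous, Metzler and within $\varepsilon$ of $C_0$ for $t\le0$. If $v$ is a nonzero solution of $v'=Cv$ bounded on $(-\infty,0]$, then $v(0)$ is strictly signed.

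Let $\xi\gg0$ be the Perron vector of $C_0$, and $P$ the projection along $\xi$ onto the complementary invariant subspace. The eigenvalues on that subspace have negative real parts, so
\[
Pv(t)=\int_{-\infty}^t\exp\bigl((t-s)C_0\bigr)P\,(C(s)-C_0)\,v(s)\,ds .
\]
Thus $\sup\|Pv\|\le c\,\varepsilon\sup\|v\|$, with $c$ depending only on $C_0$. Choose $t_0\le0$ with $\|v(t_0)\|\ge\frac12\sup\|v\|$. If $\varepsilon$ is small, $v(t_0)$ is so nearly parallel to $\xi$ that it is strictly signed. By Lemma~\ref{lem:metz}(a), so is $v(0)$.

\emph{Step (ii).} We claim $F_B$ is not strictly signed at any $q\in\omega(x)$. Suppose $F_B(q)\gg0$, the other case being symmetric. For small $\tau>0$ the point $a=q(\tau)$ satisfies $F_B(a)\gg0$ and $q_B\ll a_B\ll q(2\tau)_B$. Put $d(t)=x(t)_B-a_B$. Since $\pi_{k-1}x(t)\to\pi_{k-1}a$, Equation (\ref{eq:diff}) gives
\[
d'=F_B(a)+\bar J_{BB}\,d+o(1)\succeq\bar J_{BB}\,d\qquad\text{for large }t.
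\]
As $q(2\tau)\in\omega(x)$, we have $d\succeq0$ at arbitrarily large times, and hence at all large times. This contradicts $q\in\omega(x)$.

\emph{Step (iii).} Take $t_j\to\infty$ with $x(t_j)\to e$. For small $\rho$ and large $j$ there is a first time $s_j>t_j$ with $\|x(s_j)_B-e_B\|=\rho$. Since $\pi_ke(t)$ is constant, $s_j-t_j\to\infty$. Let $q$ be a limit point of the sequence $x(s_j)$. Then $\|q(t)_B-e_B\|\le\rho$ for $t\le0$, with equality at $t=0$.

The projection $\pi_{k-1}$ is constant on $\omega(x)$, and $\pi_{k-1}F=0$ there. So for small $\rho$, both $q(t)_B-e_B$ and $F_B(q(t))$ solve equations of the kind in Step (i), with $C=\bar J_{BB}$ and $C=J_{BB}(q(t))$ respectively. Hence $q_B-e_B$ is strictly signed, and $F_B(q)$ is strictly signed or zero. By Step (ii) it is zero.
\end{proof}

\subsection{Escape from a transitive set}\label{sec:escape}

In this subsection we assume:
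\begin{itemize}
\item \emph{$G$ is a cooperative system with local semiflow $\Psi$, its domain $Y\subset\R^m$ is open in a box, and $K$ is a transitive set on which no coordinate is constant.}
\end{itemize}
A map $w\colon[0,\infty)\to[-\infty,\infty]^m$ is an \emph{upper function} if, for all $s,t\ge 0$ and $a\in Y$,
\[
w(s)\succeq a\ \Longrightarrow\ w(s+t)\succeq\Psi_ta\quad\text{whenever $\Psi_ta$ exists.}
\]
Forward time translates of upper functions are upper functions. We say $a\in\R^m$ is \emph{over $K$} if $a\gg x$ for some $x\in K$.

\begin{proposition}\label{prop:escape}
There exist $b\in K$ with $\omega(b)=K$, and $\delta>0$ with $b+2\delta\one$ in the box, having the following property. For every $a$ over $K$ there is $t_a>0$ such that every upper function with $w(0)\succeq a$ satisfies
\[
w(t)\succeq b+2\delta\one\qquad(t\ge t_a).
\]
\end{proposition}

\begin{proof}
Treat $G$ as a single block, take $z$ and $T$ from Section~\ref{sec:graphs}, and put $b=\Psi_Tz$. For $x\in K$ and $c>0$ let $p_c(x)=x\vee\Psi_{-c}x$. This point lies in the box, and tends to $x$ uniformly as $c\to0$. So there is $\eta>0$ such that for $0<c\le\eta$:
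\begin{itemize}
\item $p_c(x)$ lies in the domain of $\Psi_T$ for all $x\in K$;
\item $p_c(z)_j>z_j$ whenever $G_j(z)<0$.
\end{itemize}
Lemma~\ref{lem:mix}(b) gives $\Psi_Tp_c(z)\gg b$. By continuity there are $\sigma_c>0$ and an open neighborhood $U_c$ of $z$ in $K$ such that
\begin{equation}\label{eq:slide}
\Psi_Tp_c(x)\succeq (b+\sigma_c\one)\vee\Psi_{T+s}x\qquad(x\in U_c,\ 0\le s\le\sigma_c).
\end{equation}
Put $\delta=\sigma_\eta/2$. The point $b+2\delta\one$ lies between $b$ and $\Psi_Tp_\eta(z)$, so it is in the box.

Let $a$ be over $K$. Choose $x$ on the orbit of $z$ and $c\in(0,\eta]$ with $a\succeq\Psi_sx$ for $0\le s\le c$. Consider the statement
\begin{itemize}
\item[$(P_\ell)$] there is $\tau_\ell\ge0$ such that every upper function with $w(0)\succeq a$ satisfies $w(t)\succeq\Psi_{t+s}x$ for all $t\ge\tau_\ell$ and $0\le s\le\ell$.
\end{itemize}
It holds for $\ell=c$, with $\tau_c=0$. Suppose it holds for some $\ell\ge c$. Choose $t\ge\tau_\ell$ such that $x'=\Psi_{t+\ell}x$ lies in $U_c$. Then $w(t)\succeq p_c(x')$, and (\ref{eq:slide}) gives
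\[
w(t+T)\succeq\Psi_{t+T+\ell+s}x\qquad(0\le s\le\sigma_c).
\]
These inequalities persist when $t$ is increased, so $(P_{\ell+\sigma_c})$ holds. After finitely many steps we reach $(P_\eta)$.

Now if $t\ge\tau_\eta$ and $\Psi_{t+\eta}x\in U_\eta$, then $w(t)\succeq p_\eta(\Psi_{t+\eta}x)$, and so $w(t+T)\succeq a^*:=b+2\delta\one$. Thus $w\succeq a^*$ on a nonempty open interval $I_a\subset(0,\infty)$ that does not depend on $w$. The point $a^*$ is itself over $K$. Applying what we have shown to $a^*$ and to translates of $w$, we get $w\succeq a^*$ on all the sums $I_a+I_{a^*}+\dots+I_{a^*}$. Their union contains a half-line.
\end{proof}

\section{Proofs of the main theorems}

\paragraph{Proof of Theorem~\ref{th:A}}
Assume $A$ has more than one point. Let $k$ be the first index for which $\pi_kA$ is not a point, and put $B=B_k$. The connected set $\pi_kA$ is a finite union of compact sets $\pi_kK$ with $K\subset A$ transitive. It has no isolated points, so:
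\begin{itemize}
\item[$(*)$] every point of $\pi_kA$ lies in $\pi_kK$ for some transitive $K\subset A$ with leading block $B$.
\end{itemize}

\emph{Preparation for (i) and (ii).} Here $X$ is open in a box. Because $\Phi$ is a local semiflow in $X$, we have $F_i(x)\ge0$ when $x_i$ is the lower endpoint of its interval, and $F_i(x)\le0$ when it is the upper endpoint. These conditions persist if some coordinates are prescribed and only the others evolve. By Nagumo's invariance theorem they keep the resulting solutions in the box until they leave $X$.

The factor $F^k$ is a system on $\pi_kX$, which is open in a box, and $\pi_k\colon X\to\pi_kX$ is an open map. Hypothesis (i) passes to $\pi_kA$, and so does (ii) by Fubini's theorem. We may therefore assume that $B$ is the last block.

Given $K$ as in $(*)$, let $S\subset B$ be as in Section~\ref{sec:graphs}. Write $x=(u,v,w)$, where $u=\pi_{k-1}x$, $v=x_{B\setminus S}$ and $w=x_S$. Then $K=\{(u_0,v_0)\}\times K_S$. The system
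\[
G(w)=F_S(u_0,v_0,w),\qquad Y=\{w:(u_0,v_0,w)\in X\},
\]
and the set $K_S$ satisfy the assumptions of Section~\ref{sec:escape}. Let $b$, $\delta$ and $t_a$ be given by Proposition~\ref{prop:escape}. By Lemma~\ref{lem:nonord},
\begin{equation}\label{eq:miss}
\text{no point of $K_S$ is }\succeq b+\delta\one .
\end{equation}

\emph{Case (i).} Let $q\in A$ maximize $\sum_{i\in B}x_i$ over $A$, and choose $K$ to contain $q$. Put
\[
Q=\{x\in X: x_B\succeq q_B,\ x_S\succeq b+2\delta\one\}.
\]
Let $V$ be a compact neighborhood of $A$. For small $\varepsilon>0$, the solution $(u_0,v(t),w(t))$ starting at $y=(u_0,v_0,b+\varepsilon\one)$ exists for all $t\geq0$, and $\omega(y)$ meets $V$.

By (M) we have $v(t)\succeq v_0$. Hence for $a\in Y$ the difference $d(t)=w(s+t)-\Psi_ta$ satisfies $d'\succeq\bar J_{SS}d$, so $w$ is an upper function. Proposition~\ref{prop:escape} gives $w(t)\succeq b+2\delta\one$ for large $t$. It follows that for each $s\ge0$ we have $w(t)\succeq\Psi_sb$ for large $t$. The orbit of $b$ is dense in $K_S$, so $\omega(y)\subset Q$.

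Thus the closed set $Q$ meets every compact neighborhood of $A$, and therefore contains a point $x\in A$. The choice of $q$ forces $x_B=q_B$. Then $q_S\succeq b+2\delta\one$, contradicting (\ref{eq:miss}).

\emph{Case (ii).} Take $K=A$. Let $W$ be an open neighborhood of $K$ in which the points not attracted to $K$ form a null set $E$. For almost every $u$, the slice of $E$ over $u$ is null in $\R^B$. Preimages of null sets under $\Phi_t$ are null. Hence there is a solution $x(t)=(u(t),v(t),w(t))$ attracted to $K$ such that, at every rational $t\ge0$, the point $x(t)$ is interior to $X$ and the slice of $E$ over $u(t)$ is null. Note that $(u(t),v(t))\to(u_0,v_0)$.

Say that a solution $\tilde x=(\tilde u,\tilde v,\tilde w)$ on $[t_0,\infty)$ \emph{dominates $x$} if $\tilde u=u$ and $\tilde x_B\succeq x_B$ at time $t_0$. By (M) these relations then hold at all later times.

\smallskip
\emph{Claim.} Let $a$ be over $K_S$. For all sufficiently large $t_0$, every solution on $[t_0,\infty)$ that dominates $x$ and has $\tilde w(t_0)\succeq a$ satisfies $\tilde w(t_0+t_a)\succeq b+\delta\one$.

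\smallskip
If not, there are counterexamples $\tilde x_j$ with starting times $t_j\to\infty$. Define
\[
w^*(t)=\liminf_{j\to\infty}\tilde w_j(t_j+t)
\]
coordinatewise. We check that $w^*$ is an upper function. Suppose $w^*(s)\succeq a'\in Y$ and $\Psi_\tau a'$ exists. The points $a_j=a'\wedge\tilde w_j(t_j+s)$ lie in the box containing $Y$, and converge to $a'$. Let $\zeta_j$ solve
\[
\zeta'=F_S(u(t),v(t),\zeta),\qquad\zeta(t_j+s)=a_j .
\]
By the boundary conditions and continuous dependence, for large $j$ the point $(u,v,\zeta_j)$ remains in $X$ for time $\tau$, and $\zeta_j(t_j+s+\tau)\to\Psi_\tau a'$. Since $\tilde v_j\succeq v$, Equation (\ref{eq:diff}) and Lemma~\ref{lem:metz} give $\tilde w_j\succeq\zeta_j$. Hence $w^*(s+\tau)\succeq\Psi_\tau a'$, as required.

As $w^*(0)\succeq a$, Proposition~\ref{prop:escape} gives $w^*(t_a)\succeq b+2\delta\one$. So $\tilde x_j$ is not a counterexample for large $j$, and the Claim is proved.

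Apply the Claim once to $a$, and then repeatedly to $b+\delta\one$. If $t_0$ is large, a dominating solution with $\tilde w(t_0)\succeq a$ has $\tilde w\succeq b+\delta\one$ at arbitrarily late times. By (\ref{eq:miss}) it is not attracted to $K$.

It remains to find an open set of such initial values in a slice of $W$. Choose rational times $s_j\to\infty$ with $x(s_j)\to q\in K$. The points $\Psi_sb$ are dense in $K_S$, and $\Psi_sb\ll\Psi_s(b+\varepsilon\one)$ for small $\varepsilon>0$. Taking midpoints of such pairs, we find points $a$ over $K_S$, arbitrarily near $q_S$, that lie in the box and on none of its upper faces.

Fix such an $a$ close to $q_S$, and then take $j$ large. Consider the points $(u(s_j),\tilde v,\tilde w)$ for which $(\tilde v,\tilde w)$ exceeds $(v(s_j),\,a\vee w(s_j))$ in every coordinate by a sufficiently small positive amount. They form a nonempty open subset of the slice of $W$ over $u(s_j)$. By the preceding argument they all belong to $E$. This contradicts the choice of $x$.

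\emph{Case (iii).} Treat $F$ as a single block, and apply Section~\ref{sec:graphs} with $K=A$. The set $A\setminus U$ is a proper closed subset of $A$. So the points $x$ of the basin for which $\omega(x)$ meets $U$ do not form a null set. By Lemma~\ref{lem:lip}, two of them satisfy $x\ll y$.

For some $c>0$ we have $y\succeq x(s)$ for $0\le s\le c$, and hence $y(t)\succeq x(t+s)$ for all $t\geq0$. Choose $t_j\to\infty$ with $x(t_j+c)\to p\in U$ and $y(t_j)\to q\in A$. Then $q\succeq p(-s)$ for $0\le s\le c$. In particular $q\succeq p$, and $q_i>p_i$ whenever $F_i(p)<0$. Lemma~\ref{lem:mix}(b) gives $q(T)_S\gg p(T)_S$. Both points lie in $A$, which contradicts Lemma~\ref{lem:nonord}.

\emph{Case (iv).} The basin contains a typical point $x$, and $\pi_{k-1}x(t)$ converges. By Lemma~\ref{lem:quiet}, $A$ contains a $k$-quiet point. By $(*)$ there is such a point $e$ in a transitive set $K=\omega(z)$, $z\in K$, with leading block $B$. Lemma~\ref{lem:exit}, applied to $z$, gives $q\in K$ with $q_B-e_B$ strictly signed. This contradicts Lemma~\ref{lem:nonord} with $S=B$. \qed

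\paragraph{Proof of Theorem~\ref{th:B}}
Let $x$ be typical, and let $\mu$ be a limit measure of $x$ that is ergodic or has minimal support. By Propositions~\ref{prop:typ} and~\ref{prop:pos} its support is a single point $e$, and $\lambda_i(e)\le0$ for all $i$. Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $J(e)$. Then
\[
\sum_j\exp(t\alpha_j)=\sum_iM_{ii}(t,e)
\]
grows subexponentially. The terms with the largest real part $\alpha$ add up to $\exp(t\alpha)$ times a nonzero trigonometric polynomial. Such a polynomial does not tend to $0$, so $\alpha\le0$.

An ergodic physical measure is a limit measure of some typical point, and so has this form. If a typical point is attracted to a minimal set, that set is the support of each of its limit measures, and so is an equilibrium. \qed

\paragraph{Proof of Theorem~\ref{th:C}}
Let $x$ be typical. We show by induction on $k$ that $\pi_kx(t)$ converges. Assume $\pi_{k-1}x(t)$ does. By Lemma~\ref{lem:quiet}, $\omega(x)$ contains a $k$-quiet point $e$. If $\pi_kx(t)$ did not converge, Lemma~\ref{lem:exit} would give an equilibrium of $F^k$ at every sufficiently small distance from $\pi_ke$. This is impossible, since there are only countably many.

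If $X$ is compact, the fibre of $\pi_k$ over an equilibrium of $F^k$ is nonempty, compact, convex and positively invariant. By Brouwer's theorem it contains an equilibrium of $F$. So $F^k$ has no more equilibria than $F$. \qed

\paragraph{Remark}
Some hypothesis on the equilibria is needed. The smooth system $u'=-u^2e^{-1/|u|}$, $\ y'=e^{-1/|u|}\sin(1/u)$ has no loops. When $u>0$ the quantity $y+\cos(1/u)$ is conserved and $u\to0$, so $y$ does not converge.

\paragraph{Proof of Theorem~\ref{th:D}}
We embed $K_0$ in a cooperative system, using a degenerate form of Smale's construction \cite{Smale}. We then drive that system with a clock variable lying on no loop.

\emph{Step (i): the cooperative block.} Let $K_0=\omega(z)$ with $z\in K_0$. Since $z$ is not periodic, the point one time unit before $z$ belongs to $K_0$ but not to the forward orbit of $z$. Take that point as the origin, and put $g(x)=\|x\|^4g_0(x)$. The forward orbit of $z$ is merely reparametrized, so $K_0$ is still its omega limit set.

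Identify $\R^m$ by a linear isometry with $H=\one^\perp\subset\R^{m+1}$. For $y\in\R^{m+1}$ let $x$ be its orthogonal projection on $H$, and let $s=\sum y_i$. Let $Y$ be an open ball about $0$ containing $K_0$, and choose $C>0$ with $\|Dg(x)\|\le C\|x\|^2$ for $y\in Y$. Define
\[
G(y)=g(x)+4C\bigl(\|x\|^2s+s^3\bigr)\one .
\]
Since $2|x_js|\le\frac12\|x\|^2+2s^2$, we have
\[
\frac{\partial G_i}{\partial y_j}\ge-C\|x\|^2+4C\bigl(\|x\|^2+2x_js+3s^2\bigr)\ge C\|x\|^2+4Cs^2 .
\]
So $G$ is cooperative on $Y$. It agrees with $g$ on $H\cap Y$, and $G(0)=0$, $DG(0)=0$. Let $\Psi$ be its local flow.

\emph{Step (ii): the clock.} On $\R\times Y$ consider
\begin{equation}\label{eq:ex}
u'=-h(u),\qquad y'=G(y)-\varepsilon(u)y+\beta(u),
\end{equation}
with $h,\varepsilon$ scalar and $\beta$ vector valued. No edge enters $u$, so (\ref{eq:ex}) is coherent for any smooth $h,\varepsilon,\beta$.

For $k\ge1$ divide $[\frac1{k+1},\frac1k]$ into three equal intervals. From right to left, call them the $k$th \emph{holding}, \emph{pushing} and \emph{coasting} intervals. On each holding or coasting interval let $\varphi$ be a rescaled copy of one fixed smooth function with values in $[0,1]$, equal to $0$ near the ends and to $1$ on the middle third.

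Let $h_0(u)=\exp(-1/u^2)$, $h_0(0)=0$. Put $h=(1-\theta\varphi)h_0$ on each holding or coasting interval, where $\theta\in[0,1)$ will be chosen separately for each interval. Put $h=h_0$ elsewhere. Put $\varepsilon=\varphi h_0$ on the holding intervals and $\varepsilon=0$ elsewhere. The function $\beta$ will vanish off the pushing intervals.

Each derivative of $\varphi$ grows only polynomially in $k$. Hence $h$ and $\varepsilon$ are $C^\infty$ however the numbers $\theta$ are chosen. The time needed to cross a holding or coasting interval depends continuously on its $\theta$, and tends to $\infty$ as $\theta\to1$.

\emph{Step (iii): holding.} In the $k$th holding interval, the time spent where $\varphi\le\frac12$ has a bound $T_k$ independent of $\theta$. Where $\varphi\ge\frac12$ we have $\varepsilon\ge\varepsilon_k$ for some $\varepsilon_k>0$. Choose $r_k\in(0,\frac1{3k}]$ so small that the ball $\|y\|\le3r_k$ lies in $Y$, and on it
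\[
\|G(y)\|\le\min\{\varepsilon_k/2,\ 1/T_k\}\,\|y\| .
\]
In this ball the derivative of $\log\|y\|$ is at most $1/T_k$ where $\varphi\le\frac12$, and at most $-\varepsilon_k/2$ where $\varphi\ge\frac12$. So a solution entering the interval with $\|y\|\le r_k$ keeps $\|y\|<3r_k$ throughout it. Its value on leaving tends to $0$ as $\theta\to1$, uniformly in the entering value. The radii $r_k$ do not depend on any of the choices still to be made.

\emph{Step (iv): pushing and coasting.} Let $L_k$ be the time needed to cross the $k$th pushing interval. Fix a smooth $\chi\colon[0,L_k]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $L_k$. For $\xi$ on the forward orbit of $z$ put $\eta(t)=\chi(t)\Psi_t\xi$. On the pushing interval define $\beta=\eta'-G(\eta)$, regarded as a function of $u$. Then $\eta$ solves the $y$-equation there, and $\beta$ vanishes near both ends.

As $\xi\to0$, both $\eta$ and $\beta$ tend to $0$ with all their derivatives. Since $0\in\omega(z)$, we can choose $\xi$ so that $\|\eta\|\le1/k$ and $\beta$ has $C^k$ norm at most $2^{-k}$ on this interval. These bounds make $\beta$ a $C^\infty$ function on $\R$.

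Continue $\eta$ through the coasting interval, where it follows the orbit of $z$ under $\Psi$. Choose the crossing time so that this piece of orbit is $1/k$-dense in $K_0$ and ends within $r_{k+1}/2$ of $0$. By continuous dependence there is $\delta_k>0$ with the following property: a solution entering the pushing interval with $\|y\|\le\delta_k$ stays in $Y$ and within $1/k$ of $\eta$, and leaves the coasting interval with $\|y\|\le r_{k+1}$. Finally, choose $\theta$ on the $k$th holding interval so that all solutions entering it with $\|y\|\le r_k$ leave it with $\|y\|\le\delta_k$.

\emph{Step (v): conclusion.} Consider the points with $u>1$ whose solutions reach $u=1$ with $\|y\|<r_1$. They form an open set containing $(2,0)$. By induction each such solution passes through all the stages, and $u(t)\to0$. During the $k$th stage $y(t)$ stays within $2/k$ of $K_0$, and comes within $2/k$ of every point of $K_0$. The omega limit set is therefore $\{0\}\times K_0$, which is transitive for (\ref{eq:ex}).

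The only zero of $h$ is $u=0$, and $G(y)=0$ forces $s=0$ and $g(x)=0$. The blocks are $u$ and $y$, so the assertion about equilibria follows. \qed

\medskip
In this example the Jacobian of the block $y$ is irreducible everywhere off the line $y=0$. A loss of irreducibility along a single line is thus enough for Theorems~\ref{th:A}(iv) and~\ref{th:C} to fail.

\end{document}
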